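\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\Gamma}
\newcommand{\dG}{\partial\Gamma}
\newcommand{\SL}{\mathrm{SL}}

\title[A short proof of the collar lemma]{A short proof of the collar lemma for partially hyperconvex representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the root versus weight collar lemma of Beyrer and Pozzetti. In suitable coordinates on the boundary circle, the three-term Pl\"ucker relation shows that the Grassmannian cross ratio is a decreasing and convex function of one of its arguments. The collar lemma follows because a convex function lies below its chord. The hypotheses $C_{k-1}$ and $C_k$ of the original theorem are not used.
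\end{abstract}

\maketitle

\section{Introduction}

Let $\G$ be the fundamental group of a closed orientable surface of genus at least two, and let $\dG$ be its boundary circle. A non-trivial $g\in\G$ has an attracting fixed point $g_+$ and a repelling fixed point $g_-$ in $\dG$. A tuple of distinct points of $\dG$ is \emph{cyclically ordered} if it is in order for one of the two orientations. Two non-trivial elements $g,h$ are \emph{linked} if $(h_+,g_+,h_-,g_-)$ is cyclically ordered.

Let $E$ be a real vector space of dimension $d$, and let $\rho:\G\to\SL(E)$ be a representation. Write $\lambda_1(g),\dots,\lambda_d(g)$ for the eigenvalues of $\rho(g)$, in order of non-increasing modulus. If $\rho$ is $i$-Anosov, which is the same as $(d-i)$-Anosov, we write $x\mapsto x^i$ for its boundary map to the Grassmannian of $i$-planes. By convention every representation is $0$-Anosov and $d$-Anosov, with $x^0=0$ and $x^d=E$.

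Following \cite{Lab,BP}, for $1\le j\le d-1$ we say that $\rho$ has \emph{property $H_j$} if it is $i$-Anosov for $i=j-1,j,j+1$ and the sum
\[
(x^j\cap z^{d-j+1})+(y^j\cap z^{d-j+1})+z^{d-j-1}
\]
is direct for all distinct $x,y,z\in\dG$. The conditions $H_0$ and $H_d$ are empty.

\begin{thm}
Let $1\le k\le d-1$, and suppose that $\rho$ has properties $H_j$ and $H_{d-j}$ for $j=k-1,k,k+1$. Then for every linked pair $g,h\in\G$,
\[
\frac{\lambda_1\cdots\lambda_k}{\lambda_d\cdots\lambda_{d-k+1}}(g)>\Bigl(1-\frac{\lambda_{k+1}}{\lambda_k}(h)\Bigr)^{-1}.
\]
\end{thm}

This is the main theorem of Beyrer and Pozzetti \cite[Theorem 1.1]{BP}, with two of its transversality hypotheses, $C_{k-1}$ and $C_k$, removed.

\subsection*{Previous work}
The collar lemma for hyperbolic surfaces is due to Keen \cite{Keen}. Lee and Zhang \cite{LZ} proved a version for Hitchin representations, and Burger and Pozzetti \cite{BuP} proved one for maximal representations.

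To my knowledge, the only earlier proof of \cite[Theorem 1.1]{BP} in full generality is the original one. It bounds the right-hand side by a cross ratio involving the subspace $(g_+^k\cap h_-^{d-k+1})\oplus h_-^{d-k-1}$. It then moves this subspace to $g_+^{d-k}$ along a Lipschitz curve in a $C^1$ surface in the Grassmannian, and estimates two partial derivatives separately. This needs a continuity theorem for projections of the boundary maps and a convexity theorem for their projections to projective planes. It also needs a separate theorem on positivity of cross ratios, and the $C^1$ regularity theorem of Pozzetti, Sambarino and Wienhard \cite{PSW}.

Later proofs of such inequalities treat $\Theta$-positive representations, first in $\mathrm{PO}(p,q)$ \cite{BP2} and then in general \cite{BGLPW}. They use the positive structure of the flag manifold, whereas the representations in the Theorem need not be $\Theta$-positive. As reported in \cite{BP}, Tholozan independently obtained the weaker inequality in which $\lambda_{k+1}/\lambda_k$ is replaced by $\lambda_d\cdots\lambda_{d-k+1}/(\lambda_1\cdots\lambda_k)$.

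\subsection*{What is new}
Fix two of the four arguments of the $i$-th cross ratio, and call the resulting function $K_i$. In suitable coordinates $s,t$ for the other two arguments, $K=K_k$ satisfies
\[
K_sK_t-KK_{st}=K_{k-1}K_{k+1}.
\]
The right-hand side is positive, so $K_k$ is decreasing in $s$ (Lemma~\ref{lem:pos}). The same holds for $K_{k-1}$ and $K_{k+1}$. So the right-hand side is decreasing, and this makes $K_k$ convex in $s$ (Lemma~\ref{lem:convex}). Comparing $K_k$ with its chord gives the Theorem.

The new step is this convexity argument, which replaces the interpolating curve and surface, the plane projections and the continuity theorem. No result of \cite{BP} is used. The only facts about $\G$ and $\rho$ that we quote are the basic properties of Anosov representations and one fact about the action of $\G$ on the circle, all stated in Section~\ref{sec:back}. The proof also gives a more general statement (Remark~\ref{rem:general}).

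The other ingredients have known sources. Lemma~\ref{lem:tangent} is the regularity theorem \cite[Proposition 8.11]{PSW} written in coordinates (see also \cite{ZZ}); we include a direct proof. The positivity in Lemma~\ref{lem:pos} recovers \cite[Theorem 1.3]{BP}. For smooth curves, the identity above is the classical link between Pl\"ucker relations and Toda equations (see for example \cite{RS}). I recall that Tholozan's argument uses the curvature of a Lorentzian metric defined by the cross ratio, which is a related idea, but I have not been able to consult his preprint. The choice of boundary points in Section~\ref{sec:proof} follows \cite{LZ,BP}.

\section{Background}\label{sec:back}

\subsection*{Anosov representations}
The group $\G$ acts properly and cocompactly on the space of triples $\tau$ of distinct points of $\dG$. Fix norms $\|\cdot\|_\tau$ on $E$ that depend continuously on $\tau$ and satisfy $\|\rho(\gamma)v\|_{\gamma\tau}=\|v\|_\tau$. The following standard facts hold for all indices $0<i<d$ for which $\rho$ is $i$-Anosov \cite{Lab,GW,BPS}.
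\begin{enumerate}
\item[(A1)] The maps $x\mapsto x^i$ are continuous and equivariant. The subspaces $x^i$ for different $i$ are nested, and $x^i\oplus y^{d-i}=E$ whenever $x\ne y$.
\item[(A2)] For $g\neq1$ we have $|\lambda_i(g)|>|\lambda_{i+1}(g)|$. The eigenvalues of $\rho(g)$ on $g_+^i$ are $\lambda_1(g),\dots,\lambda_i(g)$, and those on $g_-^{d-i}$ are the remaining ones.
\item[(A3)] Fix $x\ne b$. Then $\|v\|_{(x,z,b)}/\|v'\|_{(x,z,b)}\to0$ as $z\to x$, uniformly for $v$ in a compact subset of $x^i$ and $v'$ in a compact subset of $b^{d-i}\setminus\{0\}$.
\end{enumerate}
Property (A3) is the domination along the geodesic flow that defines Anosov representations. Indeed, the triple $(x,z,b)$ marks the foot of the perpendicular from $z$ to the geodesic from $b$ to $x$, and this foot tends to $x$ when $z$ does. See \cite[Section 4]{BPS} for the equivalence with the definition by singular values.

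\subsection*{Linked pairs}
If $g,h$ are linked, then
\begin{equation}\label{eq:order}
(h_+,\ hg_+,\ gh_+,\ g_+,\ h_-,\ g_-)\quad\text{is cyclically ordered.}
\end{equation}
This fact about surface groups does not involve $\rho$. It is \cite[Lemma 2.2]{LZ}, applied to $g$, $h$ and $ghg^{-1}$.

\subsection*{Cross ratios}
If $\rho$ is $i$-Anosov, $x\ne b$ and $y\ne a$, put
\[
B_i(a,x,y,b)=\frac{(x^i\wedge y^{d-i})\,(a^i\wedge b^{d-i})}{(x^i\wedge b^{d-i})\,(a^i\wedge y^{d-i})}.
\]
Here each subspace stands for the wedge product of one of its bases, and $\bigwedge^dE$ is identified with $\R$. The value does not depend on these choices, and $B_0=B_d=1$. For distinct points, cancellation gives
\begin{equation}\label{eq:cocycle}
\begin{aligned}
B_i(a,x',y,b)&=B_i(a,x,y,b)\,B_i(x,x',y,b),\\
B_i(a,x,y,b')&=B_i(a,x,y,b)\,B_i(a,x,b,b').
\end{aligned}
\end{equation}
Since $\det\rho(g)=1$, we have $\rho(g)X\wedge Y=X\wedge\rho(g)^{-1}Y$ for $X\in\bigwedge^iE$ and $Y\in\bigwedge^{d-i}E$. So (A2) gives, for $x\ne g_\pm$,
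\begin{equation}\label{eq:period}
B_i(x,gx,g_+,g_-)=\frac{\lambda_{i+1}\cdots\lambda_d}{\lambda_1\cdots\lambda_{d-i}}(g)=\frac{\lambda_d\cdots\lambda_{d-i+1}}{\lambda_1\cdots\lambda_i}(g).
\end{equation}

\section{Coordinates on the circle}\label{sec:coord}

In this section and the next, $1\le j\le d-1$, the representation $\rho$ has properties $H_j$ and $H_{d-j}$, and $a\ne b$ are two points of $\dG$.

By (A1), every $x\ne b$ determines a splitting
\begin{equation}\label{eq:split}
E=x^{j-1}\oplus(x^j\cap b^{d-j+1})\oplus(x^{j+1}\cap b^{d-j})\oplus b^{d-j-1},
\end{equation}
whose two middle summands are lines. Choose a basis $e_1,\dots,e_d$ adapted to the splitting at $x=a$, and normalize $e_1\wedge\dots\wedge e_d=1$. For any $x\neq b$, let $u_i(x)$ be the component of $e_i$ in the corresponding summand of \eqref{eq:split}. Then $u_i(x)$ is continuous in $x$ and lies in $e_i+\langle e_{i+1},\dots,e_d\rangle$, and
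\[
x^i=\langle u_1(x),\dots,u_i(x)\rangle\qquad(i=j-1,j,j+1).
\]
Define $s(x)\in\R$ by
\[
u_j(x)\equiv e_j+s(x)\,e_{j+1}\pmod{b^{d-j-1}}.
\]
The function $s$ is continuous and $s(a)=0$. Since $u_j(x)$ spans $x^j\cap b^{d-j+1}$, property $H_j$ says that $s$ is injective. Thus $s$ is a homeomorphism from $\dG\setminus\{b\}$ onto an open interval, and we use it as a coordinate.

\begin{lem}\label{lem:tangent}
The map $\xi=u_1\wedge\dots\wedge u_j$ is a $C^1$ function of $s$, and
\[
\frac{d\xi}{ds}=u_1\wedge\dots\wedge u_{j-1}\wedge u_{j+1}.
\]
\end{lem}

\begin{proof}
For a triple $\tau=(x,z,b)$ of distinct points, $z^j$ is the graph of a linear map $Z:x^j\to b^{d-j}$. Write $u_i=u_i(x)$ and $\delta=s(z)-s(x)$. The splitting \eqref{eq:split} divides
\[
Z:\ x^{j-1}\oplus\R u_j\longrightarrow\R u_{j+1}\oplus b^{d-j-1}
\]
into four blocks. Since $u_j+Zu_j=u_j(z)$, the block $Z_0:\R u_j\to\R u_{j+1}$ is $u_j\mapsto\delta u_{j+1}$. The blocks depend only on $\tau$, continuously and equivariantly, and $Z_0$ never vanishes by $H_j$. By cocompactness there is a constant $C$, independent of $\tau$, such that the operator norm of every block $Z'$ satisfies $\|Z'\|_\tau\le C\|Z_0\|_\tau$.

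Now fix $x$ and $b$, and let $z\to x$. Let $Z'$ be one of the three blocks other than $Z_0$. Write $Z'v=\mu v'$, where $v$ and $v'$ lie in its source and target and are unit vectors for a fixed norm on $E$. Then
\[
|\mu|\le C\,|\delta|\cdot\frac{\|v\|_\tau}{\|u_j\|_\tau}\cdot\frac{\|u_{j+1}\|_\tau}{\|v'\|_\tau}.
\]
The first fraction is constant if $v\in\R u_j$. It tends uniformly to $0$ if $v\in x^{j-1}$, by (A3) with $i=j-1$. The second fraction is constant if $v'\in\R u_{j+1}$. It tends uniformly to $0$ if $v'\in b^{d-j-1}$, by (A3) with $i=j+1$. Hence $Z=Z_0+o(\delta)$ in the fixed norm.

Finally, $\xi(z)=(u_1+Zu_1)\wedge\dots\wedge(u_j+Zu_j)$, because both sides represent $z^j$ and have wedge product $1$ with $e_{j+1}\wedge\dots\wedge e_d$. Expanding gives
\[
\xi(z)=\xi(x)+\delta\,u_1\wedge\dots\wedge u_{j-1}\wedge u_{j+1}+o(\delta).\qedhere
\]
\end{proof}

Now exchange $a$ with $b$ and $j$ with $d-j$, and reverse the order of the basis. For $y\ne a$, the same construction gives continuous vectors $w_i(y)\in e_i+\langle e_1,\dots,e_{i-1}\rangle$ with
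\[
y^{d-i}=\langle w_{i+1}(y),\dots,w_d(y)\rangle\qquad(i=j-1,j,j+1).
\]
By $H_{d-j}$, the relation $w_{j+1}(y)\equiv e_{j+1}+t(y)\,e_j\pmod{a^{j-1}}$ defines a coordinate $t$ on $\dG\setminus\{a\}$, with $t(b)=0$. Lemma~\ref{lem:tangent} becomes
\begin{equation}\label{eq:dual}
\frac{d}{dt}\,(w_{j+1}\wedge w_{j+2}\wedge\dots\wedge w_d)=w_j\wedge w_{j+2}\wedge\dots\wedge w_d.
\end{equation}

\section{The cross ratio is decreasing and convex}\label{sec:convex}

Choose one of the two arcs joining $a$ to $b$, and order it from $a$ to $b$. Changing the sign of $e_{j+1}$ at the outset if necessary, we may assume that $s$ increases along this arc.

For $i=j-1,j,j+1$ put $K_i(x,y)=B_i(a,x,y,b)$. In our bases, three of the four determinants in $B_i$ are unitriangular, so
\[
K_i(x,y)=u_1(x)\wedge\dots\wedge u_i(x)\wedge w_{i+1}(y)\wedge\dots\wedge w_d(y).
\]
We work on the connected set $\{(x,y):a\le x<y\le b\}$. There $K_i$ is continuous and nowhere zero, and it equals $1$ if $x=a$ or $y=b$. Hence $K_i>0$.

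Regard
\[
K=K_j\qquad\text{and}\qquad L=K_{j-1}K_{j+1}
\]
as functions of $s=s(x)$ and $t=t(y)$. The alternating form
\[
[v,v']=u_1\wedge\dots\wedge u_{j-1}\wedge v\wedge v'\wedge w_{j+2}\wedge\dots\wedge w_d
\]
descends to the plane $E/(x^{j-1}\oplus y^{d-j-1})$. By Lemma~\ref{lem:tangent} and \eqref{eq:dual}, the partial derivatives $K_s$, $K_t$, $K_{st}$ exist and are continuous, and
\begin{align*}
K&=[u_j,w_{j+1}], & K_s&=[u_{j+1},w_{j+1}], & K_{j+1}&=[u_j,u_{j+1}],\\
K_{st}&=[u_{j+1},w_j], & K_t&=[u_j,w_j], & K_{j-1}&=[w_j,w_{j+1}].
\end{align*}
So the Pl\"ucker relation for the four vectors $u_j,u_{j+1},w_j,w_{j+1}$ in this plane reads
\[
K_sK_t-KK_{st}=L.
\]
In other words, $\phi=-K_s/K$ satisfies $\phi_t=L/K^2$. Since $K(s,0)=1$, we have $\phi(s,0)=0$. Therefore
\begin{equation}\label{eq:key}
\phi(s,t)=-\frac{K_s(s,t)}{K(s,t)}=\int_0^t\frac{L(s,r)}{K(s,r)^2}\,dr.
\end{equation}

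\begin{lem}\label{lem:pos}
We have $t(y)>0$ for $a<y<b$, and $0<B_j<1$ on all cyclically ordered quadruples.
\end{lem}

\begin{proof}
Fix $y$ with $a<y<b$. By \eqref{eq:key}, $-K_s$ has the sign of $t(y)$ for all $x\in[a,y)$. As $x$ moves from $a$ to $y$, the value of $K$ goes from $1$ to $0$, because $y^j\cap y^{d-j}\ne0$. Hence $t(y)>0$ and $K$ is strictly decreasing in $x$. So $0<B_j(a,x,y,b)<1$ for $a<x<y<b$. The points $a,b$ and the arc were arbitrary.
\end{proof}

\begin{lem}\label{lem:convex}
Suppose that $B_{j-1}B_{j+1}\le1$ on all cyclically ordered quadruples. Then for $a<y<b$ the function $s\mapsto K(s,t(y))$ is convex on $[0,s(y)]$. In particular,
\begin{equation}\label{eq:chord}
B_j(a,x,y,b)\le1-\frac{s(x)}{s(y)}\qquad(a<x<y<b).
\end{equation}
\end{lem}

\begin{proof}
By the hypothesis and \eqref{eq:cocycle}, $L$ is non-increasing in $s$. Fix $t=t(y)>0$ and $s_0\in[0,s(y))$. For $s_0\le s<s(y)$, formula \eqref{eq:key} gives
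\[
-K_s(s,t)\le G(s):=K(s,t)\int_0^t\frac{L(s_0,r)}{K(s,r)^2}\,dr,
\]
with equality at $s=s_0$. The function $G$ is $C^1$, because the first argument of $L$ is now fixed. Using $K_s=-K\phi$ and $(K^{-2})_s=2\phi K^{-2}$, and then $L/K^2=\phi_t$, we find
\[
G'(s_0)=K(s_0,t)\Bigl(-\phi(s_0,t)^2+\int_0^t2\,\phi(s_0,r)\,\phi_t(s_0,r)\,dr\Bigr)=0.
\]
Thus the upper right Dini derivative of $-K_s(\cdot,t)$ is at most $0$ at every $s_0$. A continuous function with this property is non-increasing, so $K(\cdot,t)$ is convex. It is continuous on $[0,s(y)]$, with values $1$ and $0$ at the endpoints, and \eqref{eq:chord} says that it lies below its chord.
\end{proof}

\section{Proof of the Theorem}\label{sec:proof}

Apply Lemma~\ref{lem:pos} with $j=k-1$ and with $j=k+1$, using $B_0=B_d=1$ instead if $j=0$ or $j=d$. We get
\begin{equation}\label{eq:hyp}
B_{k-1}B_{k+1}\le1\quad\text{on all cyclically ordered quadruples.}
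\end{equation}
So Lemma~\ref{lem:convex} applies with $j=k$. Take $a=h_+$, $b=h_-$, and the arc containing $g_+$. By \eqref{eq:order},
\[
0<s(hg_+)<s(gh_+)<s(g_+).
\]
By (A2), $e_k$ and $e_{k+1}$ are eigenvectors of $\rho(h)$ with eigenvalues $\lambda_k(h)$ and $\lambda_{k+1}(h)$. The definition of $s$ therefore gives
\[
s(hx)=q\,s(x),\qquad\text{where }q=\frac{\lambda_{k+1}}{\lambda_k}(h).
\]
In particular $0<q<1$. By \eqref{eq:period} and \eqref{eq:cocycle},
\[
\frac{\lambda_d\cdots\lambda_{d-k+1}}{\lambda_1\cdots\lambda_k}(g)=B_k(h_+,gh_+,g_+,h_-)\;B_k(h_+,gh_+,h_-,g_-).
\]
Both factors lie in $(0,1)$, by \eqref{eq:order} and Lemma~\ref{lem:pos}. Drop the second factor and apply \eqref{eq:chord} to the first:
\[
0<\frac{\lambda_d\cdots\lambda_{d-k+1}}{\lambda_1\cdots\lambda_k}(g)<1-\frac{s(gh_+)}{s(g_+)}<1-\frac{s(hg_+)}{s(g_+)}=1-q.
\]
Taking reciprocals proves the Theorem.\qed

\section{Two remarks on the hypotheses}

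\begin{rem}\label{rem:general}
Properties $H_{k\pm1}$ and $H_{d-k\pm1}$ were used only to obtain \eqref{eq:hyp}. So \emph{the collar inequality holds whenever $\rho$ satisfies $H_k$, $H_{d-k}$ and \eqref{eq:hyp}}.

This is a strictly weaker assumption. For example, take $k=1$, and let $\rho$ be the direct sum of an irreducible Fuchsian representation on $\R^4$ and a trivial line. Then $\rho$ inherits $H_1$, $H_4$ and $B_2\le1$ from the first summand. But $H_2$ fails, since the sum that defines it lies in the three-dimensional space $z^4\cap\R^4$.
\end{rem}

\begin{rem}
For $1\le k\le d-2$, property $C_k$ of \cite{BP} asks that $\rho$ be $i$-Anosov for $k-1\le i\le k+2$ and that
\[
a^{k+1}+(x^k\cap b^{d-k+1})+b^{d-k-2}
\]
be direct for all distinct $a,x,b$. Lemma~\ref{lem:tangent}, whose proof uses only $H_j$, shows that \emph{$H_k$ and $H_{k+1}$ imply $C_k$}.

To see this, take $j=k$ and choose the basis adapted to the splitting for $j=k+1$ as well. Let $c(x)$ be the coefficient of $e_{k+2}$ in $u_k(x)$. The sum above is direct exactly when $c(x)\ne0$. Now $c$ is also the coefficient of $e_1\wedge\dots\wedge e_{k-1}\wedge e_{k+2}$ in $\xi$. By Lemma~\ref{lem:tangent}, $dc/ds$ is the coefficient of $e_{k+2}$ in $u_{k+1}(x)$. This is the coordinate of Section~\ref{sec:coord} for the index $k+1$, so by $H_{k+1}$ it vanishes only at $x=a$. Since $c(a)=0$, Rolle's theorem gives $c(x)\neq0$ for $x\ne a$.
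\end{rem}

\begin{thebibliography}{BGLPW}

\bibitem[BGLPW]{BGLPW} J.~Beyrer, O.~Guichard, F.~Labourie, B.~Pozzetti and A.~Wienhard, \emph{Positivity, cross-ratios, photons, and the Collar Lemma}, arXiv:2409.06294.

\bibitem[BP1]{BP} J.~Beyrer and B.~Pozzetti, \emph{A collar lemma for partially hyperconvex surface group representations}, Trans. Amer. Math. Soc. \textbf{374} (2021), 6927--6961; arXiv:2004.03559.

\bibitem[BP2]{BP2} J.~Beyrer and B.~Pozzetti, \emph{Positive surface group representations in $\mathrm{PO}(p,q)$}, J. Eur. Math. Soc. \textbf{28} (2026), 2307--2349.

\bibitem[BPS]{BPS} J.~Bochi, R.~Potrie and A.~Sambarino, \emph{Anosov representations and dominated splittings}, J. Eur. Math. Soc. \textbf{21} (2019), 3343--3414.

\bibitem[BuP]{BuP} M.~Burger and B.~Pozzetti, \emph{Maximal representations, non-Archimedean Siegel spaces, and buildings}, Geom. Topol. \textbf{21} (2017), 3539--3599.

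\bibitem[GW]{GW} O.~Guichard and A.~Wienhard, \emph{Anosov representations: domains of discontinuity and applications}, Invent. Math. \textbf{190} (2012), 357--438.

\bibitem[K]{Keen} L.~Keen, \emph{Collars on Riemann surfaces}, in: Discontinuous groups and Riemann surfaces, Ann. of Math. Studies \textbf{79} (1974), 263--268.

\bibitem[L]{Lab} F.~Labourie, \emph{Anosov flows, surface groups and curves in projective space}, Invent. Math. \textbf{165} (2006), 51--114.

\bibitem[LZ]{LZ} G.-S.~Lee and T.~Zhang, \emph{Collar lemma for Hitchin representations}, Geom. Topol. \textbf{21} (2017), 2243--2280.

\bibitem[PSW]{PSW} B.~Pozzetti, A.~Sambarino and A.~Wienhard, \emph{Conformality for a robust class of non-conformal attractors}, J. Reine Angew. Math. \textbf{774} (2021), 1--51.

\bibitem[RS]{RS} A.~V.~Razumov and M.~V.~Saveliev, \emph{Differential geometry of Toda systems}, arXiv:hep-th/9311167.

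\bibitem[ZZ]{ZZ} T.~Zhang and A.~Zimmer, \emph{Regularity of limit sets of Anosov representations}, arXiv:1903.11021.

\end{thebibliography}

\end{document}
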